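\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\gr}{gr}

\title[Lipschitz stable determination of an impedance obstacle]{Lipschitz stable determination of a polyhedral impedance obstacle by a single far-field measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

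\begin{document}

\begin{abstract}
We prove that the far-field pattern of one plane wave determines a polyhedral obstacle in $\RR^n$, $n\ge2$, and its surface impedance with Lipschitz stability. The obstacle may be non-convex and disconnected, the impedance may be a different complex polynomial on each face, and finitely many observation directions suffice. The rate is optimal; the earlier estimates for impedance obstacles were doubly logarithmic. For non-convex obstacles and $n\ge3$, uniqueness is new even for a constant impedance. We also show that the impedance has to be restricted: distinct convex polygons with smooth impedances, analytic on every edge, can have the same far-field pattern. The main tool is a reflection principle that holds modulo differential operators generated by rigid motions.
\end{abstract}
\maketitle

%--------------------------------------------------------------
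\section{Introduction}

\subsection{The direct and inverse problems}

Let $n\ge2$. An \emph{obstacle} is a compact set $K\subset\RR^n$ which is the closure of a non-empty Lipschitz open set and whose complement $G=\RR^n\setminus K$ is connected. Its exterior unit normal is $\nu$. An \emph{impedance} is a function $\eta\in L^\infty(\partial K)$ with $\Im\eta\ge0$. We fix a wavenumber $k>0$, a direction $d\in\mathbb S^{n-1}$ and the incident wave $u^i(x)=e^{\ii kd\cdot x}$. The total field $u=u^i+u^s$ solves
\begin{equation}\label{eq:direct}
\begin{cases}
\Delta u+k^2u=0&\text{in }G,\\
\partial_\nu u+\eta u=0&\text{on }\partial K,\\
r^{(n-1)/2}(\partial_ru^s-\ii ku^s)\to0&\text{as }r=|x|\to\infty.
\end{cases}
\end{equation}
The sign of $\Im\eta$ is the standard condition under which \eqref{eq:direct} has a unique weak solution \cite{CK,Mc}. The scattered field has the expansion
\[
u^s(x)=r^{-(n-1)/2}e^{\ii kr}\bigl(u^\infty(x/r)+O(r^{-1})\bigr),
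\]
where the \emph{far-field pattern} $u^\infty$ is analytic on $\mathbb S^{n-1}$. By Rellich's lemma, $u^\infty$ determines $u$ near infinity. The inverse problem is to recover both $K$ and $\eta$ from this one pattern.

\subsection{Statement of the main results}

We write $B_R$ for the open ball of radius $R$ about the origin, and $x=(s,x_n)$ with $s\in\RR^{n-1}$.

\begin{defn}
An obstacle and an impedance form a \emph{polyhedral pair} $(K,\eta)$ if the following holds. The boundary $\partial K$ is a finite union of closed $(n-1)$-simplices, called \emph{cells}, any two of which are disjoint or meet in a common subsimplex. On each cell $T$, the impedance agrees almost everywhere with a complex polynomial $p_T$ on $\RR^n$.
\end{defn}

Let $\nu_T$ be the normal on $T$, and put $\|p\|=\sup_{B_R}|p|$.

\begin{defn}\label{def:A}
A polyhedral pair belongs to the \emph{admissible class} $\cA$ with a-priori parameters $(R,r_0,L,\rho,D,M)$ if
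\begin{enumerate}
\item $K\subset\overline{B_R}$;
\item each point of $\partial K$ is the origin of orthonormal coordinates in which $K$ is given, inside the cylinder $\{|s|<r_0,\ |x_n|<2Lr_0\}$, by $x_n\le\phi(s)$ with $\phi$ an $L$-Lipschitz function;
\item each cell contains an $(n-1)$-dimensional ball of radius $\rho$;
\item $\deg p_T\le D$ and $\|p_T\|\le M$ for each cell $T$;
\item $\|p_T-p_{\tilde T}\|\le M|\nu_T-\nu_{\tilde T}|$ whenever $T\cap\tilde T\ne\emptyset$.
\end{enumerate}
\end{defn}

\begin{rem}
Condition (5) says that the impedance can jump only where the boundary bends. It is void if $\eta$ is a constant or the restriction of one polynomial. For polygons whose angles stay away from $\pi$, it follows from (4) after enlarging $M$. Every Lipschitz polyhedral obstacle with one polynomial impedance per face belongs to some class $\cA$, where coplanar cells that touch count as one face. The number of faces is not prescribed, and angles may be arbitrarily close to $\pi$. In particular, the convex polygons admitted in \cite{DLT1} satisfy (1)--(3).
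\end{rem}

Given two pairs, let $\pi:\partial K\to\partial K'$ be any measurable nearest-point map. At points shared by several cells, give $\eta'$ its value from any one of them. With $d_H$ the Hausdorff distance, set
\[
\mathfrak d=d_H(K,K')+\|\eta-\eta'\circ\pi\|_{L^1(\partial K)}.
\]

\begin{thm}\label{thm:main}
Let $\theta_1,\theta_2,\dots$ be dense in a non-empty open subset of $\mathbb S^{n-1}$. There are $N\in\mathbb N$ and $C>0$, depending only on $n,k,d$, the a-priori parameters and this sequence, such that all $(K,\eta),(K',\eta')\in\cA$ satisfy
\begin{equation}\label{eq:main}
\mathfrak d\le C\max_{1\le l\le N}\bigl|u^\infty_{(K,\eta)}(\theta_l)-u^\infty_{(K',\eta')}(\theta_l)\bigr|.
\end{equation}
In particular, if the far-field patterns differ by at most $\varepsilon$ in $L^\infty(\mathbb S^{n-1})$, then $d_H(K,K')\le C\varepsilon$. If the impedances are constant, then also $|\eta-\eta'|\le C\varepsilon$.
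\end{thm}

\begin{rem}
The rate cannot be improved. A translation by $b$ moves $K$ by $|b|$ and multiplies $u^\infty(\theta)$ by $e^{\ii kb\cdot(d-\theta)}=1+O(|b|)$. The constants $C$ and $N$ come from a compactness argument and are not explicit.
\end{rem}

The first step towards Theorem~\ref{thm:main} is uniqueness, which needs no a-priori bounds.

\begin{thm}\label{thm:unique}
If two polyhedral pairs $(K,\eta)$ and $(K',\eta')$ in $\RR^n$ have the same far-field pattern for one incident plane wave, then $K=K'$ and $\eta=\eta'$ almost everywhere.
\end{thm}

In neither theorem can polynomials be replaced by smooth or real-analytic functions.

\begin{thm}\label{thm:example}
Let $n=2$. For every $k$ and $d$ there are a circle and an integer $N_0$ with the following property. Each regular polygon $K$ inscribed in the circle and having at least $N_0$ sides carries an impedance $\eta_K$ such that
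\begin{enumerate}
\item[(i)] $\Re\eta_K>0$ and $\Im\eta_K>0$;
\item[(ii)] $\eta_K$ is analytic on each closed edge and is the restriction of a function in $C^\infty(\RR^2)$;
\item[(iii)] the far-field pattern of $(K,\eta_K)$ does not depend on $K$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:false}
The estimate of \cite[Theorem~1.1]{DLT1} is stated for convex polygons whose impedances are restrictions of $C^1$ functions. A polygon of Theorem~\ref{thm:example} and a rotated copy show that it cannot hold in that generality. The step that fails is the lower bound in \cite[Proposition~4.3]{DLT1} for vanishing order zero. In the notation used there, the divergence theorem shows that $\int_{\Gamma^\pm}\partial_\nu u_0$ is $-k^2$ times the integral of $u_0$ over the sector, so it is $O(\tau^{-2})$. Theorem~\ref{thm:example} also answers in the negative the uniqueness question for bounded impedances left open in \cite{DLT2}.
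\end{rem}

\begin{rem}
For general impedances the following remains true. If $\eta$ and $\eta'$ are within $\delta$, in $L^\infty$, of impedances that make the two pairs admissible, then $d_H(K,K')\le C(\varepsilon+\delta)$. Indeed, we may assume that $\delta$ is small. By Proposition~\ref{prop:uniform}(i) and a Neumann series, replacing the impedances changes the far-field patterns by $O(\delta)$, and Theorem~\ref{thm:main} applies.
\end{rem}

\subsection{Discussion of earlier work and of the method}

For sound-soft and sound-hard polyhedra, uniqueness from one wave rests on the Schwarz reflection principle and a path argument \cite{CY,AR,LZ,EY}. Rondi \cite{Ro} and Liu, Petrini, Rondi and Xiao \cite{LPRX} made these arguments quantitative. Their estimates are explicit, and at best essentially of H\"older type. For the impedance of a known obstacle, logarithmic estimates are given in \cite{Si,ASV}.

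For impedance obstacles, Hu and Vashisth \cite{HV} proved uniqueness for connected polygons in the plane with a constant or entire impedance. Thus Theorem~\ref{thm:unique} is essentially theirs when $n=2$ and $K$ is connected. Their continuation formula has no analogue for non-convex domains in $\RR^3$, by an example of Diaz and Ludford \cite{DL}. The problem for non-convex polyhedra is recorded as open in \cite{HSV}. On partially coated polyhedra, see \cite{LZ2} and the comments in \cite{HV}.

The closest results on stability are those of Diao, Liu and Tao. In \cite{DLT1} they state the bound $d_H\le C(\ln\ln(1/\varepsilon))^{-\kappa}$ for convex polygons, and a still weaker bound for a constant impedance. In \cite{DLT2} they treat non-convex obstacles in two and three dimensions, again with a doubly logarithmic rate. Their impedance regimes are nowhere-analytic impedances, mixed sound-soft and impedance conditions, and, only in the plane, constant impedances. The first two regimes lie outside our class. Theorem~\ref{thm:main} gives the Lipschitz rate for constant and facewise polynomial impedances in every dimension, including the sound-hard case $\eta=0$.

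It is a known principle that uniqueness, an injective linearization and compactness give Lipschitz stability in finite dimensions \cite{Bo}, even with finitely many data \cite{AS}. Lipschitz estimates for polygons in potential theory are proved in \cite{BV,Ha}. For analytic finite-dimensional families, uniqueness alone gives a H\"older estimate \cite{Ca}. Our task is to prove both injectivity statements, and to handle a class in which the combinatorial type varies.

The main idea is to give up continuing $u$ itself across a face. We call $v$ and $w$ equivalent if $Av=Bw$ for suitable differential operators $A,B$ built from translations and rotations. A polynomial impedance condition makes $u$ equivalent to its mirror image. This is a local identity, so it persists along every path on which both functions are defined. Moreover, equivalent functions have the same convex scattering support in the sense of Kusiak and Sylvester \cite{KS}. These facts drive a path argument in the spirit of \cite{AR,LZ,EY}, and they also show that the linearization is injective. A link between polynomial Robin conditions and hyperbolic equations of higher order was used by Filippenko \cite{Fi} to reflect harmonic functions in a cylinder.

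Section~\ref{sec:compact} contains compactness and uniform estimates. Section~\ref{sec:errors} bounds the difference of two fields by the displacement of the faces. Section~\ref{sec:reflect} develops the reflection principle. Theorems~\ref{thm:unique}, \ref{thm:main} and \ref{thm:example} are proved in Sections~\ref{sec:unique}, \ref{sec:main} and \ref{sec:example}.

%--------------------------------------------------------------
\section{Compactness of the admissible class and uniform estimates}\label{sec:compact}

A \emph{chart} at $x\in\partial K$ is a cylinder centred at $x$, in orthonormal coordinates, in which $K$ is the subgraph of a Lipschitz function whose graph stays away from the top and bottom. Constants $C$ may change from line to line. They never depend on the index $j$ of a sequence of pairs.

\subsection{Convergence of admissible pairs}

\begin{lem}\label{lem:compact}
Every sequence in $\cA$ has a subsequence $(K_j,\eta_j)$ that converges to a polyhedral pair $(K,\eta)$ in the following sense. The triangulations have one combinatorial type, each cell $T_j$ converges to a cell $T$ of $\partial K$, $p_{T_j}\to p_T$, and $d_H(K_j,K)\to0$. Moreover, for each $x\in\partial K$:
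\begin{enumerate}
\item[(a)] there are points $y_j\to x$ such that $y_j\in T_j$ for every cell $T\ni x$;
\item[(b)] any chart for $K$ at $x$ can be shrunk so that, for large $j$, $K_j$ is in it the subgraph of a function $\phi_j$. The $\phi_j$ are uniformly Lipschitz and converge uniformly to the function $\phi$ describing $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Conditions (1) and (2) bound the area of $\partial K_j$, so (3) bounds the number of cells. Along a subsequence the combinatorial type is fixed, and the vertices, the polynomials and the sets $K_j$ converge. By (3), the limit cells are non-degenerate. Apply the Arzel\`a--Ascoli theorem in a bounded number of the charts in (2). It shows that $K$ is the closure of a Lipschitz open set, that $\partial K$ is the union of the limit cells, and that $\nu_{T_j}\to\nu_T$. Distinct components of $G$ would lie at a positive distance from each other. This is impossible, because for large $j$ the connected set $G_j$ meets each of them and lies in an arbitrarily small neighbourhood of $G$.

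For a vertex $v$, let $\lambda_{v,j}$ be the function on $\partial K_j$ that is affine on each cell, equals $1$ at $v$ and vanishes at the other vertices. By (2) and (3) these functions are uniformly Lipschitz. Let $x\in T\cap\tilde T$, and let $y_j\in T_j$ and $\tilde y_j\in\tilde T_j$ have the barycentric coordinates that $x$ has in $T$ and $\tilde T$. The number $\lambda_{v,j}(y_j)-\lambda_{v,j}(\tilde y_j)$ is independent of $j$ and tends to zero. Hence $y_j=\tilde y_j$. This proves (a) and shows that the limit cells meet in common subsimplices.

For (b), write $K_j=\{f_j\le0\}$ near $x$, where $f_j$ is the height above the graph in a chart from (2). Near $x$, the gradient of $f_j$ takes values $c\,\nu_{T_j}$ with $T\ni x$ and $1\le c\le\sqrt{1+L^2}$. In the given chart for $K$, these cells satisfy $\nu_T\cdot e_n>0$. So $\partial_nf_j$ has a uniform positive lower bound near $x$ for large $j$, and (b) follows.
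\end{proof}

\subsection{Uniform estimates}

Let $\Omega=B_{R+1}\setminus K$, and let $\mathcal N$ be the Dirichlet-to-Neumann map of radiating solutions on $\partial B_{R+1}$. Define the symmetric bilinear form
\[
a(z,\psi)=\int_\Omega(\nabla z\cdot\nabla\psi-k^2z\psi)-\int_{\partial K}\eta z\psi-\int_{\partial B_{R+1}}(\mathcal Nz)\psi .
\]
Problem \eqref{eq:direct} is equivalent to $a(u,\cdot)=F^i$ on $H^1(\Omega)$, where
\[
F^i(\psi)=\int_{\partial B_{R+1}}(\partial_ru^i-\mathcal Nu^i)\psi .
\]
The form satisfies G\aa rding's inequality uniformly in $\cA$. By uniqueness for \eqref{eq:direct}, it defines an isomorphism of $H^1(\Omega)$ onto its dual. Let $E:H^1(\Omega)\to H^1(B_{R+1})$ be the usual extension operator, built from a partition of unity and the reflections $x_n\mapsto2\phi(s)-x_n$ in the charts of (2).

\begin{prop}\label{prop:uniform}
The following statements hold, with constants uniform in $\cA$.
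\begin{enumerate}
\item[(i)] If $a(z,\cdot)=F$, then $\|z\|_{H^1(\Omega)}\le C\|F\|_{H^1(\Omega)^*}$.
\item[(ii)] Under the convergence of Lemma~\ref{lem:compact}, $u_j\to u$ locally uniformly in $G$ and $u_j^\infty\to u^\infty$ uniformly.
\item[(iii)] Let $z=u$, or let $a(z,\psi)=\int_\Omega f\psi$ for all $\psi$, where $|f|\le1$. Then $|Ez|\le C$ in $B_{R+1/2}$, and
\begin{equation}\label{eq:collar}
\int_{\dist(x,\partial K)<t}|\nabla Ez|^2\le Ct\qquad(0<t<1/2).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $(K_j,\eta_j)$ converge, and suppose that $Z_j\rightharpoonup Z$ in $H^1(B_{R+1})$. We claim that $a_j(Z_j,\psi)\to a(Z,\psi)$ for smooth $\psi$. Only the integral over $\partial K_j$ needs comment. In a chart from Lemma~\ref{lem:compact}(b),
\[
\|Z_j(\cdot,\phi_j)-Z_j(\cdot,\phi)\|_{L^2}\le\|\phi_j-\phi\|_{L^\infty}^{1/2}\|\nabla Z_j\|_{L^2}\to0 .
\]
Also the trace map into $L^2(\partial K)$ is compact, and $\eta_j\sqrt{1+|\nabla\phi_j|^2}$ converges boundedly almost everywhere. This proves the claim.

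If (i) fails, there are convergent pairs and $z_j$ with $\|z_j\|_{H^1(\Omega_j)}=1$ and $\|a_j(z_j,\cdot)\|\to0$. By the claim, every weak limit of $E_jz_j$ vanishes in $\Omega$. Hence $\|z_j\|_{L^2(\Omega_j)}\to0$, which contradicts G\aa rding's inequality. In the same way every weak limit of $E_ju_j$ equals $u$ in $\Omega$. Interior estimates and Green's representation formula then give (ii).

In (iii), the bound on $|z|$ follows from (i) by Moser iteration, testing with $\chi^2\bar z\min(|z|,l)^{2p}$ and taking real parts. The constants depend only on $k$, $\|\eta\|_{L^\infty}$ and the Sobolev and trace inequalities.

For \eqref{eq:collar} we use translations, as in \cite{Sa}. Let $\chi$ be a cut-off function in a chart. Regard $v=\chi z$ as a function on $U=\{x_n>\phi(s)\}$, with $\phi$ extended to a Lipschitz function on $\RR^{n-1}$. Then
\[
\int_U\nabla v\cdot\nabla\psi=\int_Uf_1\psi+\int_{\partial U}f_2\psi\quad(\psi\in H^1(U)),\qquad\|f_1\|_{L^2}+\|f_2\|_{L^2}\le C.
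\]
Put $\psi=v(\cdot+te_n)-v$ and $I=\int_{\phi<x_n<\phi+t}|\nabla v|^2$. Since $\|\nabla(v+\psi)\|_{L^2(U)}^2=\|\nabla v\|_{L^2(U)}^2-I$, we get
\[
I\le2\Bigl|\int_U\nabla v\cdot\nabla\bar\psi\Bigr|\le C\|\psi\|_{L^2(U)}+C\|\psi\|_{L^2(\partial U)}\le Ct+C(tI)^{1/2}.
\]
Thus $I\le Ct$. The reflections defining $E$ carry this bound to the other side of $\partial K$.
\end{proof}

%--------------------------------------------------------------
\section{Propagation of errors: from the faces to the wave field}\label{sec:errors}

In this section two admissible sequences $(K_j,\eta_j)$ and $(K_j',\eta_j')$ converge to the same pair $(K,\eta)$, and $j$ is large. The two limit triangulations may differ. We denote their cells by $T$ and $T'$, and say that $T$ and $T'$ \emph{overlap} if $T\cap T'$ has positive area. Set
\[
\mu_j(T,T')=\max_{x\in T_j}\bigl(\dist(x,\aff T_j')+|p_{T_j}(x)-p_{T_j'}(x)|\bigr),\qquad
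\mu_j=\max_{T,T'\text{ overlap}}\mu_j(T,T').
\]
Then $\mu_j\to0$. In coordinates with $\nu_T\cdot e_n>0$, the cell $T_j$ lies in the graph of an affine function $\ell_{T_j}$, and its impedance is the polynomial $q_{T_j}(s)=p_{T_j}(s,\ell_{T_j}(s))$. By (3), (4) and the equivalence of norms on polynomials of bounded degree, overlapping cells satisfy
\begin{equation}\label{eq:equiv}
C^{-1}\mu_j(T,T')\le\|\ell_{T_j}-\ell_{T_j'}\|+\|q_{T_j}-q_{T_j'}\|\le C\mu_j(T,T').
\end{equation}

\subsection{From the faces to the boundary}

The next lemma shows that the distance $\mathfrak d_j$ between the two pairs cannot concentrate near edges and vertices.

\begin{lem}\label{lem:geometry}
We have $\mathfrak d_j\le C\mu_j$. Moreover, $\partial K$ is covered by finitely many charts in which, regarding the impedances as functions of $s$,
\begin{equation}\label{eq:charts}
\|\phi_j-\phi_j'\|_{L^\infty}+\|\nabla\phi_j-\nabla\phi_j'\|_{L^1}+\|\eta_j-\eta_j'\|_{L^1}\le C\mu_j.
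\end{equation}
\end{lem}

\begin{proof}
Let $h_j=d_H(\partial K_j,\partial K_j')$ and fix $x\in\partial K$. Choose a chart at $x$, with base $|s|<2r$, that serves both sequences and whose closure meets only limit cells containing $x$. After shrinking it, $g_j=\phi_j-\phi_j'$ satisfies $|g_j|\le C_0h_j$ with $C_0\ge1$. By Lemma~\ref{lem:compact}(a), all cells $T_j$ meeting the chart contain one point $(b_j,\phi_j(b_j))$, all such $T_j'$ contain one point $(b_j',\phi_j'(b_j'))$, and $b_j,b_j'\to0$. We drop the index $j$. Since cells are convex,
\[
H(s)=[\phi(b+s)-\phi(b)]-[\phi'(b'+s)-\phi'(b')]
\]
is positively homogeneous of degree one for $|s|\le r$.

Each limit cell through $x$ overlaps a cell through $x$ of the other limit triangulation. So \eqref{eq:equiv} gives $\ell_T(b')=\phi'(b')+O(\mu)$ for every $T$ meeting the chart, that is,
\[
\nabla\ell_T\cdot(b'-b)=\phi'(b')-\phi(b)+O(\mu).
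\]
Integrating along the segment from $b+s$ to $b'+s$, we find
\[
\phi(b'+s)-\phi(b+s)=\phi'(b')-\phi(b)+O(\mu).
\]
Hence $g(b'+s)=H(s)+O(\mu)$ for $|s|\le r$. Using this on $|s|=r$ and then homogeneity, we obtain
\[
|g(b'+s)|\le C_0h|s|/r+C\mu .
\]
Thus $|g|\le h/2+C\mu$ in a smaller chart independent of $j$. Finitely many such charts cover $\partial K$, and hence $\partial K_j\cup\partial K_j'$. Therefore $h\le h/2+C\mu$, which bounds the first term of \eqref{eq:charts}.

Now take any cells $T,T'$ meeting the chart, and let $Y$ be the part of the base lying in the projections of both. On $Y$ we have $|\ell_T-\ell_{T'}|\le C\mu$. This confines $Y$ to a slab and gives
\begin{equation}\label{eq:slab}
|Y|\,|\nabla\ell_T-\nabla\ell_{T'}|\le C\mu.
\end{equation}
Choose a cell $\tilde T$ in the chart whose limit overlaps that of $T'$. The cells $T$ and $\tilde T$ have a common point, so (4) and (5) give $\|q_T-q_{\tilde T}\|\le C|\nabla\ell_T-\nabla\ell_{\tilde T}|$. With \eqref{eq:equiv} for $\tilde T,T'$, this yields
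\[
\|q_T-q_{T'}\|\le C|\nabla\ell_T-\nabla\ell_{T'}|+C\mu .
\]
Summing over $T,T'$ and using \eqref{eq:slab}, we obtain \eqref{eq:charts}.

The symmetric difference $K_j\triangle K_j'$ lies between the graphs, so $d_H(K_j,K_j')\le C\mu$. Finally, $\pi(s,\phi(s))$ is within $C\mu$ of $(s,\phi'(s))$. These two points lie in the interior of the same cell, except for $s$ in a set of measure $O(\mu)$. Hence \eqref{eq:charts} gives $\mathfrak d_j\le C\mu_j$.
\end{proof}

\subsection{From the boundary to the wave field}

\begin{prop}\label{prop:forward}
We have $\|u_j-u_j'\|_{L^1(\Omega_j\cap\Omega_j')}\le C\mu_j$.
\end{prop}

\begin{proof}
Let $|f|\le1$, with $f=0$ outside $\Omega_j\cap\Omega_j'$. Let $z$ solve $a_j'(z,\psi)=\int f\psi$, and put $U=E_ju_j$ and $Z=E_j'z$. Since $a_j'(u_j',Z)=F^i(Z)=a_j(U,Z)$, symmetry gives
\[
\int f(u_j-u_j')=a_j'(U-u_j',Z)=a_j'(U,Z)-a_j(U,Z).
\]
The set $K_j\triangle K_j'$ lies within $C\mu_j$ of both boundaries. By Proposition~\ref{prop:uniform}(iii), $U$ and $Z$ are bounded there, and
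\begin{equation}\label{eq:thin}
\int_{K_j\triangle K_j'}\bigl(1+|\nabla U|^2+|\nabla Z|^2\bigr)\le C\mu_j .
\end{equation}
This bounds the difference of the volume terms. For the boundary terms, use a partition of unity subordinate to the charts of Lemma~\ref{lem:geometry}. Let $\chi$ be one of its members, and put $\psi=\chi UZ$ and $J_j=\sqrt{1+|\nabla\phi_j|^2}$. Then
\[
\Bigl|\int\bigl(\eta_jJ_j\psi(s,\phi_j)-\eta_j'J_j'\psi(s,\phi_j')\bigr)\,ds\Bigr|
\le C\|\eta_jJ_j-\eta_j'J_j'\|_{L^1}+C\int_{K_j\triangle K_j'}|\nabla\psi|.
\]
This is at most $C\mu_j$ by \eqref{eq:charts} and \eqref{eq:thin}. Taking the supremum over $f$ completes the proof.
\end{proof}

%--------------------------------------------------------------
\section{Reflection at a face and singularity at a vertex}\label{sec:reflect}

\subsection{Operators generated by rigid motions}

Let $\mathfrak e$ be the Lie algebra of real vector fields $(b+\Theta x)\cdot\nabla$ with $\Theta$ skew-symmetric. Their flows are rigid motions. Let $\cU$ be the complex universal enveloping algebra of $\mathfrak e$, and let $\cU_m$ be the span of the products of at most $m$ fields. Elements of $\cU_m$ act as differential operators of order at most $m$, have polynomial coefficients, and commute with $\Delta$.

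By the Poincar\'e--Birkhoff--Witt theorem, $\gr\cU=\bigoplus\cU_m/\cU_{m-1}$ is the polynomial ring on a basis of $\mathfrak e$. The class of $P\in\cU_m\setminus\cU_{m-1}$ is its \emph{symbol} $\sigma(P)$, and $\sigma(PQ)=\sigma(P)\sigma(Q)$. Let $\cO$ be the set of $A\in\cU$ such that
\[
\sigma(A)=c\,\partial_{\xi_1}\cdots\partial_{\xi_m}\qquad\text{for some }c\ne0,\ m\ge0,\ \xi_i\in\mathbb S^{n-1}.
\]
This set is closed under products. The next lemma is an Ore property familiar from the theory of filtered rings; see \cite{LO}.

\begin{lem}\label{lem:ore}
For $A\in\cO$ and $P\in\cU\setminus\{0\}$ there are $A'\in\cO$ and $P'\in\cU$ such that $A'P=P'A$ and $\sigma(P')=\sigma(A)^l\sigma(P)$ for some $l\ge0$.
\end{lem}

\begin{proof}
Let $m$ and $r$ be the degrees of $\sigma(A)$ and $\sigma(P)$. We may assume $m\ge1$. Let $\mathcal M_i$ be the image of $\cU_i$ in the left module $\cU/\cU A$. Since $AQ=[A,Q]+QA$, we have $A\mathcal M_i\subset\mathcal M_{i+m-1}$.

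Let $\beta$ be the class of $P$, and put $\mathcal L_i=\cU\beta\cap\mathcal M_i$. Then $\bigoplus\mathcal L_i/\mathcal L_{i-1}$ is a submodule of the cyclic $\gr\cU$-module $\bigoplus\mathcal M_i/\mathcal M_{i-1}$. By Hilbert's basis theorem it has finitely many homogeneous generators, and they have representatives in $\cU_c\beta$ for some $c\ge0$. Induction on $i$ gives $\mathcal L_i\subset\cU_{i+c}\beta$. For $p>r+c$ it follows that
\[
A^p\beta\in\mathcal L_{r+p(m-1)}\subset\cU_{pm-1}\beta .
\]
So $(A^p-Q)P=P'A$ for some $Q\in\cU_{pm-1}$ and $P'\in\cU$. Take $A'=A^p-Q$ and compare symbols.
\end{proof}

\begin{defn}
For analytic functions $v,w$ on a connected open set, we write $v\sim w$ if $Av=Bw$ for some $A,B\in\cO$. A hyperplane reflection $\tau$ is a \emph{mirror of $v$ at $x$} if $\tau x=x$ and $v\sim v\circ\tau$ near $x$.
\end{defn}

We use three properties of this relation without further mention.
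\begin{itemize}
\item It is an equivalence relation. For transitivity, let $A_1v=B_1w$ and $A_2w=B_2z$. Lemma~\ref{lem:ore} gives $A'B_1=P'A_2$ with $A',P'\in\cO$, and then $A'A_1v=P'B_2z$.
\item If $v\sim w$ and $g$ is an isometry, then $v\circ g\sim w\circ g$. Indeed, conjugation by $g$ is an automorphism of $\mathfrak e$ that preserves the set of constant fields.
\item If $v,w$ are analytic on a connected open set and $v\sim w$ near one point, then $v\sim w$ on the whole set, by analytic continuation.
\end{itemize}

\subsection{The reflection principle}

Put $\Lambda=-\Delta_s-k^2$.

\begin{lem}\label{lem:reflect}
Let $v$ solve $\Delta v+k^2v=0$ near the origin, with $\partial_nv+q(s)v=0$ on $\{x_n=0\}$ for a polynomial $q$. Let $f=v(\cdot,0)$.
\begin{enumerate}
\item[(i)] The reflection $\tau(s,x_n)=(s,-x_n)$ is a mirror of $v$ at the origin.
\item[(ii)] Suppose also that
\begin{equation}\label{eq:linear}
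V\Lambda f-\nabla V\cdot\nabla f+\tilde qf=0,
\end{equation}
where $V\not\equiv0$ is a real affine function of $s$ and $\tilde q$ is a polynomial. Let $X=V\partial_n-x_n\nabla V\cdot\nabla_s\in\mathfrak e$. Then $Pv=0$ for some $P\in\cU$ with $\sigma(P)=X\partial_n^l$, $l\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
A solution that is even in $x_n$ is determined by its trace on $\{x_n=0\}$. For $i<n$, the operators
\[
\partial_i,\qquad\partial_n^2,\qquad(s_i\partial_n-x_n\partial_i)\partial_n
\]
belong to $\cU_2$ and preserve even solutions. On traces they act as $\partial_i$, $\Lambda$ and $s_i\Lambda$. From $[\Lambda,s_i]=-2\partial_i$ we get the operator identity
\[
\Lambda^ps_i=(s_i\Lambda-2p\,\partial_i)\Lambda^{p-1}.
\]
By induction, if $|\alpha|\le m$, then $\Lambda^ms^\alpha$ is a product of $m$ factors of the form $\Lambda$ or $s_i\Lambda-2p\,\partial_i$. So for every polynomial $q$ of degree at most $m$ there is $Q_q\in\cU_{2m}$ that maps the even solution with trace $f$ to the even solution with trace $\Lambda^m(qf)$. Fix $m\ge\deg q$, and in case (ii) also $m\ge\deg\tilde q$.

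Split $v=v_e+v_o$ into its even and odd parts. Then $v_e$ has trace $f$, and $\partial_nv_o$ is an even solution with trace $-qf$. Hence $\partial_n^{2m+1}v_o=-Q_qv_e$, and
\[
\partial_n^{2m+1}v=(\partial_n^{2m+1}-Q_q)v_e,\qquad
\partial_n^{2m+1}(v\circ\tau)=(\partial_n^{2m+1}+Q_q)v_e .
\]
Thus $v\sim v_e\sim v\circ\tau$, which is (i).

For (ii), set $P_0=\partial_n^{2m}(X\partial_n-\nabla V\cdot\nabla_s)+Q_{\tilde q}$, so that $\sigma(P_0)=X\partial_n^{2m+1}$. By \eqref{eq:linear}, the even solution $P_0v_e$ has zero trace, so it vanishes. Apply Lemma~\ref{lem:ore} with $A=\partial_n^{2m+1}-Q_q$ to get $A'P_0=P'A$. Then $P=P'\partial_n^{2m+1}$ has a symbol of the required form, and $Pv=P'Av_e=A'P_0v_e=0$.
\end{proof}

A weak solution of the Helmholtz equation that satisfies a Robin condition with an analytic coefficient on an open flat piece of the boundary extends analytically across that piece \cite{MN}. So Lemma~\ref{lem:reflect} applies at interior points of cells.

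\begin{lem}\label{lem:transfer}
Let $(K_1,\eta_1)$ be a polyhedral pair, and let $u_1$ be a weak solution of the corresponding first two equations in \eqref{eq:direct}. Let $v$ be analytic near $y\in\partial K_1$. Suppose that there are points of $G_1$ arbitrarily close to $y$ near which $v\sim u_1$. Then, for every cell $T\ni y$, the reflection $\tau$ in $\aff T$ is a mirror of $v$ at $y$.
\end{lem}

\begin{proof}
Let $v$ be analytic in a ball centred at $y$, and let $Z$ be a chart at $y$ inside this ball. Since $Z\cap G_1$ is connected, $v\sim u_1$ there. Near an interior point of $T$ in $Z$, the relation extends across $T$. There Lemma~\ref{lem:reflect}(i) gives $v\sim u_1\sim u_1\circ\tau\sim v\circ\tau$. Hence $v\sim v\circ\tau$ in the whole ball.
\end{proof}

\subsection{The convex hull of the singularities}

The next lemma is a special case of the continuation theory of Bony and Schapira \cite{BS} for weakly hyperbolic operators. We give a direct proof.

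\begin{lem}\label{lem:hyperbolic}
Let $\sigma(P)=Y_1\cdots Y_m$, where $Y_i\in\mathfrak e$ and $Y_i(0)\cdot e_n\ne0$. Let $v$ be analytic in $\{x_n>0\}$. If $Pv$ extends analytically to a neighbourhood of the origin, then so does $v$.
\end{lem}

\begin{proof}
We may assume that $m\ge1$ and, changing signs, that $Y_i(0)\cdot e_n>0$. Choose $\kappa\in(0,1)$ and a ball about the origin in which $Pv$ is analytic, $Y_i\cdot e_n\ge\kappa$, and each $Y_i$ takes values in the convex cone $\mathcal C=\{x_n\ge\kappa|x|\}$. Choose $r>0$ so that this ball contains $\mathcal C\cap\{x_n\le r\}$. For $0\le t<r$ put
\[
\mathcal C_t=\mathcal C\cap\{r-t\le x_n\le r\},\qquad M_l(w,t)=\max_{\mathcal C_t}|\nabla^lw|,
\]
where $|\nabla^lw|$ is the norm of the $l$-th derivative as a multilinear form.

A trajectory of $Y_i$ starting in $\mathcal C_t$ stays in $\mathcal C$ and rises with speed at least $\kappa$ until it reaches $\mathcal C_0$. The flow consists of isometries, so the rate of change of $|\nabla^lw|$ along it is at most $|\nabla^lY_iw|$. Writing $I$ for integration from $0$ to $t$, we obtain
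\[
M_l(w,\cdot)\le M_l(w,0)+\kappa^{-1}IM_l(Y_iw,\cdot).
\]
Apply this $m$ times, and write $Y_1\cdots Y_m=P+Q$ with $Q\in\cU_{m-1}$. The Cauchy estimates on $\mathcal C_0$, and those for $Pv$, give
\[
M_l(v,\cdot)\le C^{l+1}l!+C\,I^mM_l(Qv,\cdot),
\]
with $C\ge1$ independent of $l$ and $t$.

Let $b_l(t)=\max_{i\le l}(l!/i!)M_i(v,t)$. Since $Q$ has polynomial coefficients, Leibniz' rule gives $M_l(Qv,\cdot)\le Cb_{l+m-1}$. Also $(l!/i!)\,b_{i+m-1}\le b_{l+m-1}$ for $i\le l$. Therefore
\begin{equation}\label{eq:iterate}
b_l\le C^{l+1}l!+C\,I^mb_{l+m-1}.
\end{equation}
We iterate \eqref{eq:iterate}, using the inequality
\[
\frac{(l+p(m-1))!}{(pm)!}\le\frac{2^{l+pm}\,l!}{p!}.
\]
After $p$ steps the remainder is at most $C^pr^{pm}b_{l+p(m-1)}(t)/(pm)!$. It tends to zero, because $v$ is analytic on $\mathcal C_t$ and so $b_i(t)\le C_t^{i+1}i!$. Hence
\[
b_l(t)\le\sum_{p\ge0}\frac{C^pr^{pm}}{(pm)!}\,C^{l+p(m-1)+1}(l+p(m-1))!\le C'(2C)^l\,l!,
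\]
uniformly in $t<r$. The Taylor series of $v$ at $\epsilon e_n$ therefore converges in a ball whose radius is independent of $\epsilon$. For small $\epsilon$ this ball contains the origin.
\end{proof}

Let $v$ be analytic near infinity, that is, outside some ball. Call an open half-space \emph{free} if it carries an analytic function that agrees with $v$ near infinity. Let $S(v)$ be the complement of the union of the free half-spaces. It is compact and convex, and may be empty. For a radiating field it is the convex scattering support of \cite{KS}.

Since $n\ge2$, two open half-spaces meet in an empty or an unbounded convex set. So the continuations agree on overlaps, and $v$ continues analytically to $\RR^n\setminus S(v)$. Clearly $S(Pv)\subset S(v)$ for $P\in\cU$, and $S(v\circ g)=g^{-1}S(v)$ for an isometry $g$.

\begin{lem}\label{lem:support}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\omega\in\mathbb S^{n-1}$, and suppose that $x\cdot\omega$ attains its maximum over $S(v)$ at a single point $y$. If $\sigma(P)=Y_1\cdots Y_m$ with $Y_i\in\mathfrak e$ and $Y_i(y)\cdot\omega\ne0$, then $y\in S(Pv)$.
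\item[(ii)] If $v\sim w$ near infinity, then $S(v)=S(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take $y=0$ and $\omega=e_n$, and suppose $0\notin S(Pv)$. By Lemma~\ref{lem:hyperbolic}, $v$ continues from $\{x_n>0\}$ to a cylinder $Z=\{|s|<r,\ |x_n|<r\}$. Let $H=\{x_n>-\epsilon\}$ and $J=\{|s|\le r/2,\ x_n\le0\}$. For small $\epsilon\in(0,r)$ we have $S(v)\cap H\subset J$. The continuations of $v$ to $H\setminus J$ and to $Z\cap H$ agree on their overlap, which is connected. So $H$ is free, although it contains $y$. This is a contradiction.

(ii) It suffices to show that $S(Av)=S(v)$ when $A\in\cO$ and $S(v)\ne\emptyset$. For almost every $\omega$, the support function of $S(v)$ is differentiable at $\omega$, and $\omega$ is orthogonal to none of the directions in $\sigma(A)$. For such $\omega$, part (i) applies. So $S(Av)$ is non-empty and has the same support function as $S(v)$.
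\end{proof}

\begin{prop}\label{prop:hull}
The total field of a polyhedral pair satisfies $S(u)=\conv K$.
\end{prop}

\begin{proof}
Put $S=S(u)$. Clearly $S\subset\conv K$. If $S$ were empty, $u^s$ would continue to an entire radiating solution, and so would vanish. Then $\eta=-\ii k\,d\cdot\nu$, and $\Im\eta<0$ on a cell with $d\cdot\nu>0$. Hence $S\ne\emptyset$.

Suppose that a vertex $y$ of $\conv K$ is not in $S$. Let $v$ be the continuation of $u$ to $\RR^n\setminus S$, so that $v=u$ outside $\conv K$. Let $z$ be the unique point of $S$ nearest to $y$. For a cell $T\ni y$, Lemma~\ref{lem:transfer} shows that the reflection $\tau$ in $\aff T$ is a mirror of $v$ at $y$. Since $S$ is convex, $\aff T$ contains a ray from $y$ that misses $S$. Both $v$ and $v\circ\tau$ are analytic along this ray, so $u\sim u\circ\tau$ near infinity. By Lemma~\ref{lem:support}(ii), $\tau S=S$, and hence $\tau z=z$.

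Thus every cell through $y$ is parallel to $e=z-y\ne0$. Let $x$ be an interior point of $K$ that is close to $y$ and lies on none of the hyperplanes of these cells. For a fixed small $\epsilon>0$, the segment $x+[-\epsilon,\epsilon]e$ misses $\partial K$, so it lies in $K$. Letting $x\to y$ shows that $y$ is the midpoint of a segment in $K$. This is impossible for a vertex of $\conv K$.
\end{proof}

%--------------------------------------------------------------
\section{Proof of Theorem~\ref{thm:unique}}\label{sec:unique}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By Rellich's lemma, $u=u'$ near infinity. Let $\Gamma$ be the group of isometries $g$ such that $u\circ g\sim u$ near infinity. By Lemma~\ref{lem:support}(ii) and Proposition~\ref{prop:hull}, $\Gamma$ preserves $\conv K$. This is a polytope with non-empty interior, so $\Gamma$ is finite. Call the hyperplanes of the reflections in $\Gamma$ \emph{walls}, and let $\cH$ be their union. Let $W$ be the unbounded component of the complement of
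\[
\widehat K=\bigcup_{g\in\Gamma}g(K\cup K').
\]
The sets $\cH$ and $W$ are $\Gamma$-invariant, and
\begin{equation}\label{eq:inW}
u\sim u\circ g^{-1}=u'\circ g^{-1}\quad\text{in }W\qquad(g\in\Gamma).
\end{equation}
We claim that $W=G$. Suppose not. Since $G$ is connected, $G\cap\partial W\ne\emptyset$.

\medskip
\noindent\textbf{Step 1: a mirror at a point off the walls.}
Suppose that $G\cap\partial W\subset\cH$. Take $y\in G\cap\partial W$ and a ball $B\subset G$ centred at $y$ that meets only walls through $y$. Each component of $B\setminus\cH$ misses $\partial W$, and at least one lies in $W$. Adjacent components are exchanged by reflections in $\Gamma$, so all of them lie in $W$. Thus $W$ is dense in $B$. This is impossible, because $y\in\widehat K$ and $\widehat K$ is the closure of its interior.

So there is a point $x_0\in(G\cap\partial W)\setminus\cH$. It lies on $\partial(gK)$ or on $\partial(gK')$ for some $g\in\Gamma$. By \eqref{eq:inW} and Lemma~\ref{lem:transfer}, $u$ has a mirror at $x_0$.

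\medskip
\noindent\textbf{Step 2: a path that avoids the walls.}
Any two points of $W\setminus\cH$ can be joined in $W$ by a polygonal path that crosses walls finitely often, transversally and one at a time. At each crossing, the reflection in the wall exchanges the two adjacent components of $W\setminus\cH$. So $\Gamma$ permutes these components transitively. One of them contains a ray, and hence all do.

A small ball about $x_0$ lies in $G\setminus\cH$ and meets $W$. Therefore there is a unit-speed path $\gamma:[0,\infty)\to G\setminus\cH$ that starts at $x_0$ and ends along a ray. Put $\delta=\dist(\gamma,K)>0$.

\medskip
\noindent\textbf{Step 3: moving along the path.}
Let $\tau$ be a mirror of $u$ at $\gamma(t)$. Since $\gamma(t)\notin\cH$, we have $\tau\notin\Gamma$. Hence $\gamma(t)$ cannot be joined to infinity within $G\cap\tau G$, where both $u$ and $u\circ\tau$ are analytic. This has two consequences.

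First, $\gamma(t)\in\conv K$. Otherwise some ray from $\gamma(t)$ in the hyperplane of $\tau$ would miss $K$, and therefore also $\tau K$.

Second, $\gamma$ meets $\tau K$ at a first time $t'>t$, and
\[
t'-t\ge\dist(\gamma(t),\tau K)=\dist(\gamma(t),K)\ge\delta .
\]
Along $\gamma([t,t'))$ we have $u\sim u\circ\tau$. By Lemma~\ref{lem:transfer}, with $K_1=\tau K$ and $u_1=u\circ\tau$, the field $u$ has a mirror at $\gamma(t')$.

Starting from $t=0$ and repeating, we obtain times $t_l\to\infty$ with $\gamma(t_l)\in\conv K$. This contradicts the choice of $\gamma$, and the claim follows.

\medskip
The group $\Gamma$ and the set $W$ do not change when the two pairs are exchanged. So also $W=G'$, and hence $K=K'$ and $u=u'$. Consequently $(\eta-\eta')u=0$ on $\partial K$. The field $u$ cannot vanish on an open piece of a cell, since its Cauchy data would then vanish there and $u$ would be identically zero. Thus $\eta=\eta'$ almost everywhere.
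\end{proof}

%--------------------------------------------------------------
\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \eqref{eq:main} fails for every $N$ and $C$. Then there are $(K_j,\eta_j),(K_j',\eta_j')\in\cA$ such that
\begin{equation}\label{eq:contra}
\max_{l\le j}|u_j^\infty(\theta_l)-u_j'^\infty(\theta_l)|<\mathfrak d_j/j .
\end{equation}
By Lemma~\ref{lem:compact}, we may assume that both sequences converge. Since $\mathfrak d_j$ is bounded, Proposition~\ref{prop:uniform}(ii) shows that the far-field patterns of the limits agree at every $\theta_l$. By analyticity they agree everywhere. By Theorem~\ref{thm:unique}, the two limits are one pair $(K,\eta)$. So Section~\ref{sec:errors} applies, and $0<\mathfrak d_j\le C\mu_j\to0$. We pass to further subsequences without comment.

\medskip
\noindent\textbf{Step 1: the difference quotients tend to zero.}
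Put $w_j=(u_j'-u_j)/\mu_j$. By Proposition~\ref{prop:forward}, $w_j$ is bounded in $L^1(\Omega_j\cap\Omega_j')$. By interior estimates and Green's formula on $\partial B_{R+1/2}$, the $w_j$ converge locally uniformly in $G$ to a radiating solution $w$, and their far-field patterns converge to $w^\infty$. By \eqref{eq:contra}, $w^\infty(\theta_l)=0$ for every $l$. Hence $w=0$ in $G$.

\medskip
\noindent\textbf{Step 2: the linearized boundary condition.}
We may assume that $\mu_j=\mu_j(T,T')$ for one fixed overlapping pair. Let $x_0$ be interior to both $T$ and $T'$. Choose orthonormal coordinates, depending on $j$ and converging to coordinates centred at $x_0$, so that in a fixed ball $B_{4r}$
\[
G_j=\{x_n>0\},\qquad G_j'=\{x_n>\ell_j(s)\},
\]
with $\ell_j$ affine. The two impedances there are polynomials $q_j(s)$ and $q_j'(s)$ with a common limit $q$. By \eqref{eq:equiv},
\[
\ell_j/\mu_j\to V,\qquad(q_j'-q_j)/\mu_j\to\dot q,\qquad(V,\dot q)\ne(0,0),
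\]
where $V$ is real and affine and $\dot q$ is a polynomial. By regularity at a flat boundary, each derivative of $u_j$ and $u_j'$ is uniformly bounded in $G_j\cap B_{3r}$ and $G_j'\cap B_{3r}$, respectively. So these derivatives converge to those of $u$ up to the boundary.

Let $\mathcal B_j=\partial_n+q_j(s)$. The boundary conditions are $\mathcal B_ju_j=0$ on $\{x_n=0\}$ and
\[
\partial_nu_j'-\nabla\ell_j\cdot\nabla_su_j'+\sqrt{1+|\nabla\ell_j|^2}\;q_j'u_j'=0\quad\text{on }\{x_n=\ell_j(s)\}.
\]
We move both to the plane $x_n=t_j$, where $t_j=\max_{|s|\le4r}|\ell_j|=O(\mu_j)$. By Taylor's formula, on this plane
\[
\mu_j\mathcal B_jw_j=\nabla\ell_j\cdot\nabla_su_j'-(q_j'-q_j)u_j'-\ell_j\,\partial_n\mathcal B_ju_j'+t_j\,\partial_n\mathcal B_j(u_j'-u_j)+O(\mu_j^2)
\]
in $C^2(\{|s|\le2r\})$. Let $f=u(\cdot,0)$. On $\{x_n=0\}$ we have $\partial_n(\partial_n+q)u=\Lambda f-q^2f$. So $\mathcal B_jw_j(\cdot,t_j)$ is bounded in $C^2$ and converges to
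\begin{equation}\label{eq:limit}
\nabla V\cdot\nabla f-\dot qf-V(\Lambda f-q^2f).
\end{equation}

Let $B^+_\varrho$ be the upper half-ball of radius $\varrho$ centred at $t_je_n$. The boundary Schauder estimate gives
\[
\|w_j\|_{C^2(B_r^+)}\le C\bigl(\|w_j\|_{L^1(B_{2r}^+)}+\|\mathcal B_jw_j(\cdot,t_j)\|_{C^2}\bigr)\le C .
\]
Together with Step~1, this shows that $\|w_j\|_{C^1(B_r^+)}\to0$. Hence \eqref{eq:limit} vanishes for $|s|<r$. In other words, $f$ satisfies \eqref{eq:linear} with $\tilde q=\dot q-q^2V$.

\medskip
\noindent\textbf{Step 3: the contradiction.}
If $V\equiv0$, then $\dot q\not\equiv0$ and $\dot qf=0$. So $u$ vanishes on an open piece of a cell, which we have seen to be impossible.

If $V\not\equiv0$, Lemma~\ref{lem:reflect}(ii) gives $Pu=0$ near $x_0$, where $\sigma(P)=X\partial_n^l$ and $X\in\mathfrak e\setminus\{0\}$. By analyticity $Pu=0$ in $G$, so $S(Pu)=\emptyset$. On the other hand, $S(u)=\conv K$ by Proposition~\ref{prop:hull}. The field $X$ is affine and the vertices of $\conv K$ affinely span $\RR^n$, so $X(y)\ne0$ at some vertex $y$. The directions $\omega$ for which $y$ is the only maximum point of $x\cdot\omega$ on $\conv K$ form a non-empty open set. Choose one with $X(y)\cdot\omega\ne0$ and $e_n\cdot\omega\ne0$. Then Lemma~\ref{lem:support}(i) gives $y\in S(Pu)$, a contradiction.

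This proves \eqref{eq:main}. The bound for constant impedances follows, since (3) bounds the area of $\partial K$ from below.
\end{proof}

%--------------------------------------------------------------
\section{Proof of Theorem~\ref{thm:example}}\label{sec:example}

We fix one wave field and read the impedance off from it. This device is known from corrosion detection \cite{CaK}. Here the field must also produce the right signs, and an impedance that is continuous at the vertices.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Take $d=(1,0)$ and polar coordinates $(r,\varphi)$. Let $J_m$ be the Bessel functions and $H_m$ the Hankel functions of the first kind. For $a>0$ and $\beta\in\mathbb C\setminus\{0\}$ put
\[
u_0=e^{\ii kx_1}-\sum_{m\in\mathbb Z}\ii^m\frac{J_m(ka)}{H_m(ka)}H_m(kr)e^{\ii m\varphi},\qquad
u=u_0+\beta\,\frac{H_0(kr)}{H_0(ka)} .
\]
We have $|J_m(ka)|\le(ka/2)^{|m|}/|m|!$, while $H_m(kr)/H_m(ka)=O((a/r)^{|m|})$ locally uniformly in $r>0$. So $u$ solves the Helmholtz equation in $\RR^2\setminus\{0\}$, and $u-u^i$ is radiating. By the Jacobi--Anger expansion and the Wronskian formula, on $r=a$ we have
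\[
u=\beta,\qquad\partial_ru_0=-\frac{2\ii}{\pi a}\sum_{m\in\mathbb Z}\frac{\ii^me^{\ii m\varphi}}{H_m(ka)} .
\]

As $z\to0^+$, $H_0(z)/H_1(z)\to0$. For small $z$, the recurrence $H_{m+1}=(2m/z)H_m-H_{m-1}$ then gives $|H_{m+1}|\ge3|H_m|$ for all $m\ge1$. So we can fix $a$ so small that $\sum_{m\ne0}|H_0(ka)/H_m(ka)|\le1/2$. On $r=a$ this gives $\partial_ru_0=c\,(1+\zeta(\varphi))$, with a constant $c\ne0$ and $|\zeta|\le1/2$. Take $\beta=-c\,e^{-\ii\pi/4}/t$ with $t>0$. Then
\[
-\frac{\partial_ru}{u}=te^{\ii\pi/4}(1+\zeta(\varphi))-\frac{kH_0'(ka)}{H_0(ka)}\qquad\text{on }r=a.
\]
Since $|\arg(1+\zeta)|\le\pi/6$ and $|1+\zeta|\ge1/2$, we can fix $t$ so large that the right-hand side has positive real and imaginary parts for all $\varphi$.

Let $K$ be a regular polygon inscribed in the circle $r=a$. If it has enough sides, then $\partial K$ is uniformly close to the circle and $\nu$ is uniformly close to the radial direction. So $u\ne0$ on $\partial K$, and
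\[
\eta_K=-\partial_\nu u/u
\]
satisfies (i) and is analytic on each closed edge.

Since $u$ is constant on the circle, $\nabla u$ is radial at each vertex. The two normals at a vertex make equal angles with the radius, so $\eta_K$ is continuous there. In affine coordinates $(\xi_1,\xi_2)$ along the two edges, the function
\[
\eta_K(\xi_1,0)+\eta_K(0,\xi_2)-\eta_K(0,0)
\]
continues analytically to a neighbourhood of the vertex and extends $\eta_K$. A partition of unity now gives (ii).

Finally, $u$ solves \eqref{eq:direct} for $(K,\eta_K)$, so by uniqueness it is the total field. As $u$ does not depend on $K$, (iii) follows.
\end{proof}

%--------------------------------------------------------------
\end{document}
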